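\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[hmargin=2.5cm,vmargin=2.5cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\hM}{\hat{M}}
\newcommand{\hg}{\hat{g}}
\newcommand{\hx}{\hat{x}}
\newcommand{\hR}{\hat{R}}
\newcommand{\hZ}{\hat{Z}}
\newcommand{\hU}{\hat{U}}
\newcommand{\hK}{\hat{K}}
\newcommand{\hnabla}{\hat{\nabla}}
\newcommand{\RDist}{\mc{D}_{\mathrm{R}}}
\newcommand{\LNSD}{\mathscr{L}_{\mathrm{NS}}}
\newcommand{\LRD}{\mathscr{L}_{\mathrm{R}}}
\newcommand{\wRol}{\widetilde{\mathsf{Rol}}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Kil}{\mathrm{Kil}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\id}{\mathrm{id}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
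\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Symmetries and Rigidity of Rolling Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Q$ be the state space of two $n$-dimensional Riemannian manifolds $M$ and $\hM$ that roll on each other with neither slip nor twist. We prove that if the rolling distribution is a principal connection for $Q\to M$, then $\hM$ is complete and has constant curvature. This removes both genericity hypotheses from a theorem of Chitour, Godoy Molina and Kokkonen. The proof shows, for arbitrary metrics, that a symmetry tangent to the fibers of $Q\to M$ is given along each orbit by local Killing fields of $\hM$. For $n\geq3$ we also prove that, wherever the rolling curvature is invertible, the germ of the rolling distribution determines the germs of the two metrics, up to a common constant factor and their order. At such points all symmetries come from homotheties, and the distribution is not flat for any pair of metrics.
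\end{abstract}

\maketitle

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A distribution built from geometric data inherits the symmetries of the data, and it may have others. The best known instance belongs to \'E. Cartan's theory of rank two distributions in dimension five~\cite{cartan10}. Two round $2$-spheres of different radii, rolling on each other, define such a distribution. Its algebra of local symmetries is the evident $\so(3)\times\so(3)$, except when the radii are in the ratio $1:3$. In that case the distribution is flat, meaning locally equivalent to its nilpotent approximation, and the algebra is the split form of $\mathfrak g_2$; see~\cite{agrachev07,bor09}. An and Nurowski~\cite{AN} interpreted the state space of two rolling surfaces as a bundle of null planes for a metric of split signature, and found surfaces of non-constant curvature which give the same flat distribution when rolled on a plane. Thus, in dimension two, the rolling distribution does not determine the surfaces. Recent work on this phenomenon includes~\cite{erickson,NST}.

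For Riemannian manifolds $(M,g)$ and $(\hM,\hg)$ of any dimension $n$, the rolling model was formulated intrinsically in~\cite{CKintr,GGMS} as a distribution $\RDist$ of rank $n$ on a state space $Q$. When $\hM$ is a simply connected space form, $\RDist$ is a principal connection for the projection $\pi_{Q,M}\colon Q\to M$, and controllability becomes a question about holonomy~\cite{CK}. To decide whether other manifolds $\hM$ have this property, Chitour, Godoy Molina and Kokkonen~\cite{CGK} studied the algebra $\Sym_0(\RDist)$ of symmetries tangent to the fibers of $\pi_{Q,M}$. They assumed that the curvature operator of $M$ and the rolling curvature are both invertible on dense sets. Under these hypotheses they proved that $\Sym_0(\RDist)$ is the algebra of Killing fields of $\hM$, and that a compatible principal bundle structure forces $\hM$ to have constant curvature~\cite[Theorem 4.10]{CGK}. The first hypothesis already excludes $M=\R^n$ and every Riemannian product. They also proved that $\RDist$ is not flat if $n\geq3$ and the two manifolds have different constant curvatures~\cite[Theorem 5.4]{CGK}. The first result is quoted, with its hypotheses, in~\cite{survey,CGKM}, and we know of no later extension of either.

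Our first goal is to remove the genericity hypotheses. We show that, for arbitrary metrics, an element of $\Sym_0(\RDist)$ is induced along each orbit of $\RDist$ by local Killing fields of $\hM$. It is induced by one global Killing field as soon as the open orbits fill a dense set, in particular for every completely controllable rolling model. If $M$ is complete and $\hM$ is simply connected, then, with no condition on the orbits, $\Sym_0(\RDist)$ is the tensor product of the Killing algebra of $\hM$ with the algebra of first integrals of $\RDist$ (Theorem~\ref{th:sym0}). We also obtain, for every $M$ and every $n\geq2$, that $\RDist$ can be a principal connection for $\pi_{Q,M}$ only if $\hM$ is complete and of constant curvature (Theorem~\ref{th:principal}).

Our second goal is to describe all symmetries, and all local equivalences, for $n\geq3$. Where the rolling curvature is invertible, we prove that any local equivalence between two rolling distributions is induced by a pair of homotheties with the same ratio, possibly followed by the exchange of the two manifolds (Theorem~\ref{th:rigid}). If this invertibility holds on a dense set, we obtain the full symmetry algebra and the sharp bound $n(n+1)$ for its dimension. Non-flatness follows for arbitrary metrics, at every point where the rolling curvature is invertible. An example shows that additional symmetries can appear when the rolling curvature has a kernel of dimension one.

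We start from the symmetry equations of~\cite{CGK}. For $\Sym_0(\RDist)$ we read them as Kostant's Killing transport~\cite{kostant} along rolling curves; parallel transport restricted to a distribution is studied in general in~\cite{CGJK}. The main new step is an integration by parts, in the spirit of Bochner's technique, over the compact fibers of $Q\to M\times\hM$. For the second goal we borrow the metric $g\oplus(-\hg)$ from~\cite{AN}. An argument of Lie--B\"acklund type (compare~\cite{AKO}) shows that equivalences descend to conformal maps of this metric, and we then recover the two factors from its Weyl tensor.

Section~\ref{sec:not} fixes the notation and states the formulas taken from earlier work. Section~\ref{sec:symm} contains the integration argument. In Section~\ref{sec:principal} we apply it to $\Sym_0(\RDist)$ and to principal bundle structures. Section~\ref{sec:flat}, which depends only on Section~\ref{sec:not}, treats equivalences and flatness.

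%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Notations and terminology}\label{sec:not}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Throughout, $(M,g)$ and $(\hM,\hg)$ are smooth, connected, oriented Riemannian manifolds of dimension $n\geq2$, not necessarily complete. Their Levi-Civita connections are $\nabla$ and $\hnabla$. Bivectors are regarded as skew-symmetric endomorphisms through
\[
(X\wedge Y)Z=g(Z,Y)X-g(Z,X)Y,
\]
and $\so(T_xM)$ carries the invariant inner product $\langle B,C\rangle=-\frac12\tr(BC)$. The curvature $R(X\wedge Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ is then a self-adjoint endomorphism of $\so(T_xM)$, equal to $k\cdot\id$ in constant curvature $k$. The same conventions apply to the curvature $\hR$ of $\hM$.

The state space $Q=Q(M,\hM)$ consists of the triples $q=(x,\hx;A)$, where $A\colon T_xM\to T_{\hx}\hM$ is an orientation preserving linear isometry. Its projections to $M\times\hM$, $M$ and $\hM$ are written $\pi_Q$, $\pi_{Q,M}$ and $\pi_{Q,\hM}$. All three have connected fibers: these are diffeomorphic to $\mathrm{SO}(n)$ and to the oriented orthonormal frame bundles of $\hM$ and of $M$, respectively.

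Each vector of $T_qQ$ can be written uniquely as
\[
\LNSD(X,\hat X)+\nu(\ol U),\qquad X\in T_xM,\quad \hat X\in T_{\hx}\hM,\quad \ol U\in A\,\so(T_xM)=\so(T_{\hx}\hM)A.
\]
Here $\LNSD(X,\hat X)$ is the velocity of the parallel transport of $A$ along a curve with velocity $(X,\hat X)$, and $\nu(\ol U)$ is the velocity of a curve $A(t)$ in the fiber of $\pi_Q$ with $\dot A(0)=\ol U$. We put $\mc V=\ker(\pi_Q)_*$. The \emph{rolling distribution} $\RDist$ consists of the vectors
\[
\LRD(X):=\LNSD(X,AX),\qquad X\in T_xM,
\]
and curves tangent to it are \emph{rolling curves}. Tangent vectors of $Q$ act on tensor valued maps by means of the pull-back of the Levi-Civita connections. With this convention the tautological map $q\mapsto A$ satisfies $\LRD(X)A=0$.

The \emph{orbit} $\mc O(q)$ is the set of points joined to $q$ by piecewise smooth rolling curves. By the orbit theorem~\cite{sussmann}, it is an immersed submanifold, whose tangent spaces are spanned by the images of $\RDist$ under compositions of flows of sections of $\RDist$. The model is \emph{completely controllable} if $Q$ is a single orbit. We write $\mc I$ for the algebra of \emph{first integrals}, that is, of smooth functions on $Q$ whose differential vanishes on $\RDist$.

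The \emph{rolling curvature} at $q=(x,\hx;A)$ is the endomorphism
\[
\wRol_q(\xi)=R(\xi)-A^{-1}\hR(A\xi A^{-1})A
\]
of $\so(T_xM)$. We denote by $Q^\circ\subset Q$ the open set on which it is invertible. For vector fields $X,Y$ on $M$ and a section $C$ of $\so(TM)$, one has (see~\cite{CKintr} or~\cite[Proposition 2.6]{CGK})
\begin{align}
[\LRD(X),\LRD(Y)]&=\LRD([X,Y])+\nu\big(A\,\wRol_q(X\wedge Y)\big),\label{eq:br1}\\
[\nu(AC),\LRD(X)]&=\LNSD(0,ACX)-\nu(A\nabla_XC).\label{eq:br2}
\end{align}
Hence $Q^\circ$ is exactly the set where $\RDist^{(2)}=\RDist+[\RDist,\RDist]$ has dimension $n(n+1)/2$. On this set $\RDist^{(2)}=\RDist\oplus\mc V$, and one more bracket gives $TQ$. In particular, the orbit of every point of $Q^\circ$ is open.

A \emph{symmetry} is a vector field on $Q$ whose local flow preserves $\RDist$, and a \emph{local symmetry} is such a field on an open subset. Symmetries form a Lie algebra $\Sym(\RDist)$, and those annihilated by $(\pi_{Q,M})_*$ form a subalgebra $\Sym_0(\RDist)$.

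\begin{proposition}[{\cite[Proposition 3.1]{CGK}}]\label{pr:symeq}
A vector field $S|_q=\LNSD(Z(q),\hZ(q))+\nu(\ol U(q))$ on $Q$ is a symmetry if and only if, for all $q=(x,\hx;A)$ and $X\in T_xM$,
\begin{align}
\ol UX&=\LRD(X)\hZ-A\,\LRD(X)Z,\label{eq:sym1}\\
\LRD(X)\ol U&=\hR(AX\wedge\hZ)A-AR(X\wedge Z).\label{eq:sym2}
\end{align}
\end{proposition}

We end with the evident equivalences and symmetries. Let $(M',g')$ and $(\hM',\hg')$ be a second pair of manifolds of dimension $n$. Let $\phi,\hat\phi$ be maps from open subsets of $M,\hM$ to $M',\hM'$ such that $\phi^*g'=\lambda g$ and $\hat\phi^*\hg'=\lambda\hg$ for one constant $\lambda>0$, and which both preserve or both reverse the orientation. We call $(\phi,\hat\phi)$ a \emph{homothetic pair}. Homotheties preserve Levi-Civita connections, so
\[
\Psi_{\phi,\hat\phi}(x,\hx;A):=\big(\phi(x),\hat\phi(\hx);\hat\phi_*A\phi_*^{-1}\big)
\]
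sends rolling curves to rolling curves. So does the \emph{exchange} $\iota\colon Q(M,\hM)\to Q(\hM,M)$, given by $\iota(x,\hx;A)=(\hx,x;A^{-1})$.

Let $\mathfrak a(M,\hM)$ be the Lie algebra of pairs $(K,\hK)$ of vector fields on $M$ and $\hM$ whose Lie derivatives satisfy $L_Kg=2cg$ and $L_{\hK}\hg=2c\hg$ for some common constant $c$. The local flows of $K$ and $\hK$ form homothetic pairs, and by differentiation we get the symmetry
\[
S_{K,\hK}:=\LNSD(K,\hK)+\nu\big((\hnabla\hK)A-A\nabla K\big).
\]
This field is $\pi_Q$-related to $(K,\hK)$, and by~\eqref{eq:sym1} a symmetry is determined by its image under $(\pi_Q)_*$. Therefore $(K,\hK)\mapsto S_{K,\hK}$ is an injective homomorphism of Lie algebras. For $\hK$ in the algebra $\Kil(\hM,\hg)$ of Killing fields, we abbreviate $S_{\hK}:=S_{0,\hK}\in\Sym_0(\RDist)$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Symmetries and Killing Transport}\label{sec:symm}
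%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{The Kostant Connection}

On the vector bundle $\mc K=T\hM\oplus\so(T\hM)$ over $\hM$, consider the connection
\[
\nabla^{\mc K}_Y(Z,U)=\big(\hnabla_YZ-UY,\ \hnabla_YU-\hR(Y\wedge Z)\big).
\]
By~\cite{kostant}, its parallel sections over an open set are exactly the pairs $j\hK:=(\hK,\hnabla\hK)$, where $\hK$ is a Killing field on that set. For $(Z,U)\in\mc K_{\hx}$ define
\begin{equation}\label{eq:Theta}
\Theta(Z,U):=\ad_U\circ\hR-\hR\circ\ad_U-\hnabla_Z\hR .
\end{equation}
This is a self-adjoint endomorphism of $\so(T_{\hx}\hM)$, depending linearly on $(Z,U)$. The next formula is classical, and we check it in order to fix the signs.

\begin{lemma}\label{le:curvK}
The curvature of $\nabla^{\mc K}$ is $R^{\mc K}(X,Y)(Z,U)=\big(0,-\Theta(Z,U)(X\wedge Y)\big)$.
\end{lemma}

\begin{proof}
Write $\nabla^{\mc K}=\hnabla-\Gamma$, with $\Gamma_Y(Z,U)=(UY,\hR(Y\wedge Z))$. Then $R^{\mc K}(X,Y)$ is the sum of the curvature of $\hnabla$ on $\mc K$ and of $-(\hnabla_X\Gamma)_Y+(\hnabla_Y\Gamma)_X+[\Gamma_X,\Gamma_Y]$. Applied to $(Z,U)$, it has first component
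\[
\hR(X\wedge Y)Z+\hR(Y\wedge Z)X-\hR(X\wedge Z)Y,
\]
which vanishes by the first Bianchi identity. The second component is
\[
[\hR(X\wedge Y),U]-(\hnabla_X\hR)(Y\wedge Z)+(\hnabla_Y\hR)(X\wedge Z)+\hR(UX\wedge Y+X\wedge UY).
\]
By the second Bianchi identity the two middle terms add up to $(\hnabla_Z\hR)(X\wedge Y)$, and the last term is $\hR([U,X\wedge Y])$.
\end{proof}

Let $D$ be the pull-back of $\nabla^{\mc K}$ to the bundle $\pi_{Q,\hM}^*\mc K$ over $Q$. Along a fiber of $\pi_{Q,\hM}$ it is the ordinary derivative of maps with values in the vector space $\mc K_{\hx}$. A vector field $S$ on $Q$ with $(\pi_{Q,M})_*S=0$ can be written as
\[
S=\LNSD(0,\hZ)+\nu(\hU A),
\]
and so it corresponds to a section $\sigma=(\hZ,\hU)$ of $\pi_{Q,\hM}^*\mc K$. We keep this notation in the present section and the next. Since $\LRD(X)A=0$, Proposition~\ref{pr:symeq} with $Z=0$ says that
\begin{equation}\label{eq:par}
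S\in\Sym_0(\RDist)\quad\Longleftrightarrow\quad D_v\sigma=0\ \text{ for all }v\in\RDist .
\end{equation}
The field $S_{\hK}$ corresponds to the pull-back of $j\hK$.

\subsection{Integration over the Fibers}

Fix $(x,\hx)\in M\times\hM$, and put $F=\pi_Q^{-1}(x,\hx)$ and $\mathfrak k=\so(T_{\hx}\hM)$. The compact group $\mathrm{SO}(T_{\hx}\hM)$ acts simply transitively on $F$, and all integrals are taken with respect to the invariant probability measure. Choose an orthonormal basis $(\eta_a)$ of $\mathfrak k$. For endomorphisms $P_1,P_2$ of $\mathfrak k$ we write $\langle P_1,P_2\rangle=\sum_a\langle P_1\eta_a,P_2\eta_a\rangle$.

For $A\in F$, let $R_A$ be the self-adjoint endomorphism $\eta\mapsto AR(A^{-1}\eta A)A^{-1}$ of $\mathfrak k$. To each $\eta\in\mathfrak k$ we attach the vector field on $F$ given by
\[
V_\eta|_A:=\nu\big((R_A\eta-\hR\eta)A\big)=\nu\big(A\,\wRol_q(A^{-1}\eta A)\big),\qquad q=(x,\hx;A).
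\]
These fields span $TF$ only at points of $Q^\circ$. The following property, however, holds for all metrics.

\begin{lemma}\label{le:div}
Each $V_\eta$ is divergence free. Hence $\int_FV_\eta f=0$ for all $f\in C^\infty(F)$.
\end{lemma}

\begin{proof}
The field $E_a|_A=\nu(\eta_aA)$ has the flow $A\mapsto e^{t\eta_a}A$. It is therefore divergence free, and $E_aR_A=\ad_{\eta_a}\circ R_A-R_A\circ\ad_{\eta_a}$. Since $V_\eta=\sum_a\langle R_A\eta-\hR\eta,\eta_a\rangle E_a$ and $\hR$ does not depend on $A$,
\[
\operatorname{div}V_\eta=\sum_a\big\langle[\eta_a,R_A\eta],\eta_a\big\rangle-\sum_a\big\langle R_A[\eta_a,\eta],\eta_a\big\rangle .
\]
Each term of the first sum vanishes by invariance of the inner product. What remains is $\tr(R_A\circ\ad_\eta)$, which is zero because $R_A$ is self-adjoint and $\ad_\eta$ is skew-adjoint.
\end{proof}

\begin{lemma}\label{le:vert}
If $S\in\Sym_0(\RDist)$, then on $F$ one has, for every $\eta\in\mathfrak k$,
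\[
V_\eta\hZ=0,\qquad V_\eta\hU=\Theta(\hZ,\hU)\eta .
\]
\end{lemma}

\begin{proof}
Let $X,Y$ be vector fields on $M$. By~\eqref{eq:par} and the definition of curvature,
\[
R^{\mc K}(AX,AY)\sigma=-D_{[\LRD(X),\LRD(Y)]}\sigma .
\]
Evaluate this at $A\in F$ and put $\eta=AX\wedge AY$. By~\eqref{eq:br1} and~\eqref{eq:par}, the right-hand side is $-V_\eta|_A\,\sigma$. By Lemma~\ref{le:curvK}, the left-hand side is $(0,-\Theta(\hZ,\hU)\eta)$. For each fixed $A$ such elements $\eta$ span $\mathfrak k$, and both sides are linear in $\eta$.
\end{proof}

The first of these equations is contained in~\cite[Proposition 3.2]{CGK}. We now show that compactness of $F$ forces both sides of the second one to vanish.

\begin{proposition}\label{pr:key}
If $S\in\Sym_0(\RDist)$, then $\Theta(\sigma(q))=0$ for every $q\in Q$. Equivalently, every value of $\sigma$ is annihilated by $R^{\mc K}$.
\end{proposition}

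\begin{proof}
We work on an arbitrary fiber $F$, and write $T=\Theta(\hZ,\hU)$ and $V_a=V_{\eta_a}$. Thus $T$ is a function on $F$ whose values are self-adjoint endomorphisms of $\mathfrak k$, and
\[
V_a\hZ=0,\qquad V_a\hU=T\eta_a .
\]
The tensors $\hR$ and $\hnabla\hR$ are constant on $F$. So $V_a(\hnabla_{\hZ}\hR)=0$, and Lemma~\ref{le:div} gives
\begin{equation}\label{eq:int1}
\int_F\langle\hnabla_{\hZ}\hR,T\rangle=\sum_a\int_FV_a\big\langle(\hnabla_{\hZ}\hR)\eta_a,\hU\big\rangle=0 .
\end{equation}

Next, $V_aT=\Theta(0,T\eta_a)$ by linearity of $\Theta$. The symmetry of the matrix of $T$ gives $\sum_a[T\eta_a,\eta_a]=0$, so that
\[
\sum_a(V_aT)\eta_a=\sum_a[T\eta_a,\hR\eta_a]-\hR\Big(\sum_a[T\eta_a,\eta_a]\Big)=\sum_a[T\eta_a,\hR\eta_a].
\]
Integrating by parts with Lemma~\ref{le:div}, and using the invariance of the inner product, we find
\begin{align*}
\int_F|T|^2&=\sum_a\int_F\langle V_a\hU,T\eta_a\rangle=-\sum_a\int_F\big\langle\hU,[T\eta_a,\hR\eta_a]\big\rangle\\
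&=\sum_a\int_F\big\langle[\hU,\hR\eta_a],T\eta_a\big\rangle=\int_F\langle\ad_{\hU}\circ\hR,T\rangle .
\end{align*}
As $T$ is self-adjoint, we may replace $\ad_{\hU}\circ\hR$ in the last integral by its self-adjoint part. By~\eqref{eq:Theta}, this part is
\[
\tfrac12\big(\ad_{\hU}\circ\hR-\hR\circ\ad_{\hU}\big)=\tfrac12\big(T+\hnabla_{\hZ}\hR\big).
\]
In view of~\eqref{eq:int1} we arrive at $\int_F|T|^2=\frac12\int_F|T|^2$. Hence $T=0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Principal Bundle Structure for Arbitrary Metrics}\label{sec:principal}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Proposition~\ref{pr:key} says that the values of a symmetry in $\Sym_0(\RDist)$ satisfy the first integrability condition of the Killing equation. Two lemmas turn this into the existence of Killing fields. The first uses the standard variation argument for parallel transport; for the extension of Killing fields in general, see~\cite{nomizu60}.

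\begin{lemma}\label{le:ext}
Let $S\in\Sym_0(\RDist)$ and $q=(x,\hx;A)\in Q$. There is a Killing field $\hK$ on a neighborhood of $\hx$ such that $j\hK(\hx)=\sigma(q)$. If $M$ is complete and $\hM$ is simply connected, $\hK$ can be taken to be defined on all of $\hM$.
\end{lemma}

\begin{proof}
Call a smooth path $[0,1]\to\hM$ issuing from $\hx$ \emph{liftable} if it is the projection of a rolling curve $q(t)$ with $q(0)=q$. By~\eqref{eq:par}, the $\nabla^{\mc K}$-parallel transport of $\sigma(q)$ along such a path is $\sigma(q(t))$. By Proposition~\ref{pr:key}, it is annihilated by $R^{\mc K}$.

Let $t\mapsto\gamma(t,u)$ be a smooth family of liftable paths, and let $s(t,u)$ be the parallel transport of $\sigma(q)$ along them. Then
\[
\nabla^{\mc K}_t\nabla^{\mc K}_us=R^{\mc K}(\partial_t\gamma,\partial_u\gamma)s=0,\qquad \nabla^{\mc K}_us\big|_{t=0}=0,
\]
and consequently
\begin{equation}\label{eq:var}
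\nabla^{\mc K}_us=0 .
\end{equation}

Choose $r>0$ such that, on the balls of radius $r$, the map $\exp_x$ is defined and $\exp_{\hx}$ is a diffeomorphism onto its image. For $|v|<r$ the geodesic $\exp_{\hx}(tv)$ is liftable: transport $A$ in parallel along $(\exp_x(tA^{-1}v),\exp_{\hx}(tv))$. Radial transport of $\sigma(q)$ defines a smooth section of $\mc K$ near $\hx$. By~\eqref{eq:var} for $\gamma(t,u)=\exp_{\hx}(t(v+uw))$, this section is parallel. It is thus of the form $j\hK$.

If $M$ is complete, every smooth path in $T_xM$ starting at the origin is the development of a path in $M$~\cite[Chapter IV, Theorem 4.1]{KN}. Applying this to the image under $A^{-1}$ of the development of a path in $\hM$, we see that all smooth paths issuing from $\hx$ are liftable. By~\eqref{eq:var}, the transport of $\sigma(q)$ is then unchanged under homotopies with fixed endpoints. If $\hM$ is simply connected, it defines a global parallel section.
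\end{proof}

\begin{lemma}\label{le:orbit}
If $S\in\Sym_0(\RDist)$, then $D_v\sigma=0$ for every vector $v$ tangent to an orbit.
\end{lemma}

\begin{proof}
Let $\Phi_t$ be the local flow of a section of $\RDist$, and let $p(u)$ be a curve in $Q$ with $\dot p(0)=v$. Along the map $(t,u)\mapsto\Phi_t(p(u))$ we have $D_t\sigma=0$. By Proposition~\ref{pr:key}, $D_tD_u\sigma=D_uD_t\sigma=0$. Hence $D_v\sigma=0$ implies $D_{(\Phi_t)_*v}\sigma=0$. So the kernel of $D\sigma$ contains $\RDist$ and is invariant under all these flows. By the orbit theorem it contains the tangent spaces of the orbits.
\end{proof}

We can now describe $\Sym_0(\RDist)$.

\begin{theorem}\label{th:sym0}
Let $(M,g)$ and $(\hM,\hg)$ be connected oriented Riemannian manifolds of dimension $n\geq2$.
\begin{itemize}
\item[(i)] For every $S\in\Sym_0(\RDist)$ and $q=(x,\hx;A)\in Q$, there is a Killing field $\hK$ near $\hx$ such that $S=S_{\hK}$ at all points of a neighborhood of $q$ in the manifold $\mc O(q)$.
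\item[(ii)] If the union of the open orbits is dense in $Q$, then $\hK\mapsto S_{\hK}$ is an isomorphism of Lie algebras from $\Kil(\hM,\hg)$ onto $\Sym_0(\RDist)$. This applies if the model is completely controllable, and also if $Q^\circ$ is dense.
\item[(iii)] Suppose that $M$ is complete and $\hM$ is simply connected, and let $\hK_1,\dots,\hK_m$ be a basis of $\Kil(\hM,\hg)$. Then
\[
\Sym_0(\RDist)=\Big\{\sum_{i=1}^mf_iS_{\hK_i}\ \Big|\ f_1,\dots,f_m\in\mc I\Big\}\cong\mc I\otimes\Kil(\hM,\hg).
\]
\end{itemize}
\end{theorem}

\begin{proof}
(i) Take $\hK$ from Lemma~\ref{le:ext}. On a small connected neighborhood of $q$ in $\mc O(q)$, both $\sigma$ and the pull-back of $j\hK$ are parallel, the former by Lemma~\ref{le:orbit}. They agree at $q$, hence on the whole neighborhood.

(ii) Only surjectivity remains to be proved. Let $S\in\Sym_0(\RDist)$. By Lemma~\ref{le:orbit}, $D\sigma=0$ on every open orbit, and by continuity on all of $Q$. The fibers of $\pi_{Q,\hM}$ being connected, $\sigma$ is the pull-back of a smooth section of $\mc K$. This section is parallel, so it equals $j\hK$ for a Killing field $\hK$, and $S=S_{\hK}$.

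(iii) The sections $j\hK_1,\dots,j\hK_m$ are parallel and linearly independent, so they are independent at every point. Let $S\in\Sym_0(\RDist)$. By Lemma~\ref{le:ext}, every value of $\sigma$ lies in their span. Thus $\sigma=\sum_if_i\,j\hK_i$ with unique smooth functions $f_i$ on $Q$. For any section of this form, $D_v\sigma=\sum_i(vf_i)\,j\hK_i$. So~\eqref{eq:par} holds if and only if all the $f_i$ belong to $\mc I$.
\end{proof}

\begin{remark}
Part (ii) contains the first assertion of~\cite[Theorem 4.10]{CGK}. For complete $M$ and simply connected $\hM$, part (iii) gives the exact range of validity of that assertion. All elements of $\Sym_0(\RDist)$ are induced by Killing fields if and only if $\mc I=\R$ or $\Kil(\hM,\hg)=0$. In all other cases $\Sym_0(\RDist)$ is infinite dimensional, since the powers of a non-constant first integral are linearly independent.
\end{remark}

Say that the rolling model is \emph{principal} if $\pi_{Q,M}\colon Q\to M$ has a structure of principal bundle, for some Lie group, for which $\RDist$ is a principal connection.

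\begin{theorem}\label{th:principal}
Let $(M,g)$ and $(\hM,\hg)$ be connected oriented Riemannian manifolds of dimension $n\geq2$. If the rolling model is principal, then $(\hM,\hg)$ is complete and has constant sectional curvature. Moreover:
\begin{itemize}
\item[(i)] If $\hM$ is simply connected, the converse holds.
\item[(ii)] If the union of the open orbits is dense in $Q$, the model is principal if and only if $\hM$ is, up to scale, one of the standard spaces $\R^n$, $S^n$, $\mathbb H^n$ or, for odd $n$, $\R P^n$.
\end{itemize}
\end{theorem}

\begin{proof}
Suppose that the model is principal. The fundamental vector fields of the action belong to $\Sym_0(\RDist)$ and span $\ker(\pi_{Q,M})_*$ at every point $q=(x,\hx;A)$. The corresponding values $\sigma(q)$ therefore fill $\mc K_{\hx}$, and Proposition~\ref{pr:key} shows that $\Theta$ vanishes identically on $\mc K$. Taking $Z=0$ in~\eqref{eq:Theta}, we see that $\hR$ is invariant under $\mathrm{SO}(T_{\hx}\hM)$, so all planes at $\hx$ have the same sectional curvature. Taking $U=0$ gives $\hnabla\hR=0$, so this curvature does not depend on $\hx$.

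Fix a unit speed geodesic $\gamma\colon[0,\varepsilon]\to M$. Given a unit vector $\hat X\in T_{\hx}\hM$, choose $q=(\gamma(0),\hx;A)$ with $A\dot\gamma(0)=\hat X$. For a principal connection, the horizontal lift of $\gamma$ through $q$ exists on all of $[0,\varepsilon]$. It is a rolling curve, and its projection to $\hM$ is the geodesic with initial velocity $\hat X$. Since $\varepsilon$ is independent of $\hx$ and $\hat X$, the manifold $\hM$ is complete.

Conversely, let $\hM$ be one of the spaces listed in (ii). We use the construction of~\cite{CK}. The group of orientation preserving isometries of $\hM$ acts simply transitively on oriented orthonormal frames. Through the maps $\Psi_{\id,\hat\phi}$ it acts on $Q$, preserving $\RDist$, and simply transitively on each fiber of $\pi_{Q,M}$. So the model is principal. This proves (i) and one implication of (ii).

Finally, suppose that the model is principal and that the union of the open orbits is dense. The structure group has dimension $n(n+1)/2$, so $\dim\Kil(\hM,\hg)\geq n(n+1)/2$ by Theorem~\ref{th:sym0}(ii). As $\hM$ is complete, its isometry group has the maximal dimension $n(n+1)/2$. Up to scale, the only connected Riemannian manifolds with this property are $\R^n$, $S^n$, $\mathbb H^n$ and $\R P^n$~\cite[Chapter II, Theorem 3.1]{kobayashi72}. The last one is orientable only for odd $n$.
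\end{proof}

\begin{example}
The list in (ii) does require a hypothesis on the orbits. Let $M=\R^n$ and $\hM=\R^n/\mathbb Z^n$. The map $(x,\hx;A)\mapsto(x,\hx-Ax,A)$ identifies $Q$ with the trivial principal bundle over $M$ with group $(\R^n/\mathbb Z^n)\times\mathrm{SO}(n)$, and $\RDist$ with the trivial connection.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Equivalence and Flatness}\label{sec:flat}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We now consider local maps and vector fields, which are not assumed to respect any of the projections. Throughout this section $n\geq3$.

\subsection{Local Equivalences of Rolling Distributions}

Let $(M',g')$ and $(\hM',\hg')$ be a second pair of manifolds of dimension $n$. Objects attached to it carry a prime. An open set $O\subset Q^\circ$ is called a \emph{box} if $\pi_Q(O)=\Omega\times\hat\Omega$ with $\Omega$ and $\hat\Omega$ connected, and the fibers of $\pi_Q|_O$ are connected. Every point of $Q^\circ$ has arbitrarily small neighborhoods which are boxes.

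\begin{theorem}\label{th:rigid}
Let $n\geq3$, let $O\subset Q^\circ$ be a box, and let $\Psi\colon O\to Q'$ be a local diffeomorphism with $\Psi_*\RDist=\RDist'$. Then either $\Psi$ or $\iota\circ\Psi$ is the restriction to $O$ of $\Psi_{\phi,\hat\phi}$, for a homothetic pair $(\phi,\hat\phi)$ defined on $\Omega$ and $\hat\Omega$.
\end{theorem}

The proof is divided into lemmas. They recover from $\RDist$ first the fibers of $\pi_Q$, then a conformal structure on $M\times\hM$, and finally the two factors.

Put $\mc E=\RDist\oplus\mc V$. The Lie bracket induces a skew-symmetric bundle map $\Lambda\colon\mc E\times\mc E\to TQ/\mc E$.

\begin{lemma}\label{le:V}
At every $q\in Q$, the space $\mc V_q$ is the only complement of $\RDist|_q$ in $\mc E_q$ on which $\Lambda$ vanishes.
\end{lemma}

\begin{proof}
Identify $T_xM$ with $T_qQ/\mc E_q$ by sending $X$ to the class of $\LNSD(0,AX)$. By~\eqref{eq:br1}, \eqref{eq:br2} and the integrability of $\mc V$,
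\[
\Lambda\big(\LRD(X)+\nu(AB),\LRD(Y)+\nu(AC)\big)=BY-CX .
\]
A complement of $\RDist|_q$ consists of the vectors $\LRD(\mu(B))+\nu(AB)$, for some linear map $\mu\colon\so(T_xM)\to T_xM$. The form $\Lambda$ vanishes on it if and only if $B\mu(C)=C\mu(B)$ for all $B,C$. We have to show that this forces $\mu=0$.

Let $(e_i)$ be an orthonormal basis, and set $\mu_{ijk}=g(\mu(e_i\wedge e_j),e_k)=-\mu_{jik}$. For distinct $i,j,k$, the choice $B=e_i\wedge e_j$, $C=e_i\wedge e_k$ gives
\[
\mu_{ikj}e_i-\mu_{iki}e_j=\mu_{ijk}e_i-\mu_{iji}e_k .
\]
Since $n\geq3$, it follows that $\mu_{iji}=0$ whenever $i\neq j$. Thus all coefficients with a repeated index vanish. For distinct indices we get $\mu_{ijk}=\mu_{ikj}$, whence
\[
\mu_{ijk}=\mu_{ikj}=-\mu_{kij}=-\mu_{kji}=\mu_{jki}=\mu_{jik}=-\mu_{ijk}.\qedhere
\]
\end{proof}

As in~\cite{AN}, we equip $M\times\hM$ with the metric $h=g\oplus(-\hg)$ of signature $(n,n)$. The space $(\pi_Q)_*\RDist|_q$ is the graph of $A$, and it is totally null for $h$.

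\begin{lemma}\label{le:conf}
Under the hypotheses of Theorem~\ref{th:rigid}, there is a local diffeomorphism $\psi\colon\Omega\times\hat\Omega\to M'\times\hM'$ such that $\pi_{Q'}\circ\Psi=\psi\circ\pi_Q$ and $\psi^*h'=\lambda h$, where $\lambda$ is a smooth nowhere vanishing function. If $\Psi(x,\hx;A)=(x',\hx';A')$, then $\psi_*$ maps the graph of $A$ onto the graph of $A'$.
\end{lemma}

\begin{proof}
The map $\Psi$ preserves the derived distributions. By the characterization of $Q^\circ$ in Section~\ref{sec:not}, it sends $O$ into $(Q')^\circ$ and $\mc E$ to $\mc E'$. It therefore intertwines $\Lambda$ and $\Lambda'$, and Lemma~\ref{le:V} gives $\Psi_*\mc V=\mc V'$. The fibers of $\pi_Q|_O$ are connected, so $\Psi$ descends to a smooth map $\psi$. This is a local diffeomorphism because $\Psi_*$ induces isomorphisms $TQ/\mc V\to TQ'/\mc V'$. The assertion on graphs is the projection of $\Psi_*\RDist=\RDist'$.

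Fix $(x,\hx)\in\Omega\times\hat\Omega$, and let $b$ be the value of $\psi^*h'$ there. For $X\in T_xM$, the function $A\mapsto b(X+AX,X+AX)$ vanishes on a non-empty open subset of the fiber of $\pi_Q$. It is analytic and the fiber is connected, so it vanishes identically. Hence $b(X\pm\hat X,X\pm\hat X)=0$ for all unit vectors $X\in T_xM$ and $\hat X\in T_{\hx}\hM$. This gives $b(X,\hat X)=0$ and $b(X,X)=-b(\hat X,\hat X)$. So $b$ is a multiple of $h$, and the multiple is non-zero because $b$ is non-degenerate.
\end{proof}

Let $R^h$ and $W$ be the curvature and the Weyl tensor of $h$, both of type $(1,3)$. We use the standard decomposition
\begin{equation}\label{eq:weyl}
R^h(u,v)=W(u,v)+Pu\wedge_hv+u\wedge_hPv,\qquad (u\wedge_hv)w=h(w,v)u-h(w,u)v,
\end{equation}
and the conformal invariance of $W$; see~\cite[Chapter 1]{besse}. The Schouten endomorphism $P$ is a linear combination of the Ricci endomorphism and the identity, and it is self-adjoint for $h$. Since $h$ is a product metric, $R^h$ is the direct sum of $R$ and $\hR$. Consequently $P$ preserves both $T_xM$ and $T_{\hx}\hM$, and the involution
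\[
J=\id_{T_xM}\oplus(-\id_{T_{\hx}\hM})
\]
leaves $h$, $R^h$ and $W$ invariant. We denote by a dot the action of endomorphisms on tensors as derivations.

\begin{lemma}\label{le:boost}
Let $(e_i)$ and $(\hat e_i)$ be orthonormal bases of $T_xM$ and $T_{\hx}\hM$, and let $t_1,\dots,t_n$ be real numbers, not all zero. Define $B$ by $Be_i=t_i\hat e_i$ and $B\hat e_i=t_ie_i$. If $B\cdot W=0$, then $\wRol_q$ is singular for every $q\in\pi_Q^{-1}(x,\hx)$.
\end{lemma}

\begin{proof}
The endomorphism $B$ is skew-adjoint for $h$. So $H=[B,P]$ is self-adjoint for $h$, and it maps each of $T_xM$, $T_{\hx}\hM$ into the other. Applying $B$ to~\eqref{eq:weyl}, we get
\begin{multline}\label{eq:BR}
BR^h(u,v)w-R^h(Bu,v)w-R^h(u,Bv)w-R^h(u,v)Bw\\
=(Hu\wedge_hv+u\wedge_hHv)w .
\end{multline}
Choose $i$ with $t:=t_i\neq0$, and write $e=e_i$, $\hat e=\hat e_i$. In~\eqref{eq:BR} take $(u,v,w)=(X,Y,\hat e)$ with $X,Y\in T_xM$, and then $(u,v,w)=(\hat X,\hat Y,e)$ with $\hat X,\hat Y\in T_{\hx}\hM$. In both cases only the last term on the left survives, and we obtain
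\[
-tR(X\wedge Y)e=(X\wedge Y)H\hat e,\qquad -t\hR(\hat X\wedge\hat Y)\hat e=-(\hat X\wedge\hat Y)He,
\]
where the wedges are now those of $g$ and $\hg$. With $z=-H\hat e/t$ and $\hat z=He/t$, this reads
\[
R(X\wedge Y)e=(X\wedge Y)z,\qquad \hR(\hat X\wedge\hat Y)\hat e=(\hat X\wedge\hat Y)\hat z .
\]
The inner product of the first equation with $e$ gives $g(z,Y)g(X,e)=g(z,X)g(Y,e)$ for all $X,Y$. Thus $z=ce$ for some $c\in\R$, and likewise $\hat z=\hat c\hat e$. The two constants agree, because
\[
c=-h(H\hat e,e)/t=-h(\hat e,He)/t=\hg(\hat e,\hat z)=\hat c .
\]
Using $g(Ce,X)=\langle C,X\wedge e\rangle$ for $C\in\so(T_xM)$, the analogous identity on $\hM$, and the self-adjointness of the curvature operators, we conclude that
\[
R(X\wedge e)=c\,X\wedge e,\qquad \hR(\hat X\wedge\hat e)=c\,\hat X\wedge\hat e
\]
for all $X$ and $\hat X$.

Now let $q=(x,\hx;A)$. Choose a plane in $T_xM$ containing both $e$ and $A^{-1}\hat e$, and let $\xi\neq0$ be a bivector of this plane. Then $\xi$ has the form $X\wedge e$, and $A\xi A^{-1}$ has the form $\hat X\wedge\hat e$. Therefore $\wRol_q(\xi)=c\xi-c\xi=0$.
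\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rigid}]
Take $\psi$ and $\lambda$ from Lemma~\ref{le:conf}. The function $\lambda$ has constant sign, and composing $\Psi$ with $\iota$ reverses this sign. We may therefore assume that $\lambda>0$.

Fix $(x,\hx)\in\Omega\times\hat\Omega$, with image $(x',\hx')$. The subspace $\Pi=\psi_*^{-1}(T_{x'}M')$ has dimension $n$ and is positive definite for $h$. Its orthogonal complement is $\Pi^\perp=\psi_*^{-1}(T_{\hx'}\hM')$. The involution $J_1=\psi_*^{-1}J'\psi_*$ equals $\id$ on $\Pi$ and $-\id$ on $\Pi^\perp$. Since $J'$ preserves $W'$ and $\psi^*W'=W$, the involution $J_1$ preserves $W$.

Being positive definite, $\Pi$ is the graph of a linear map $T_xM\to T_{\hx}\hM$ of norm less than one. By the singular value decomposition, there are orthonormal bases in which this map is $e_i\mapsto(\tanh t_i)\hat e_i$, with $t_i\geq0$. Define $B$ by $Be_i=t_i\hat e_i$ and $B\hat e_i=t_ie_i$. Then $\exp B$ is an isometry of $h$ sending $T_xM$ to $\Pi$, and $JB=-BJ$. Hence
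\[
J_1=\exp(B)\,J\exp(-B)=\exp(2B)\,J .
\]
It follows that $\exp(2B)=J_1J$ preserves $W$. Now $B$ is diagonalizable over $\R$, and so is its action on tensors. A tensor fixed by $\exp(2B)$ is therefore annihilated by $B$, and $B\cdot W=0$. Since the fiber over $(x,\hx)$ meets $Q^\circ$, Lemma~\ref{le:boost} shows that all the $t_i$ vanish.

Thus, at every point, $\psi_*$ maps $T_xM$ to $T_{x'}M'$ and $T_{\hx}\hM$ to $T_{\hx'}\hM'$. As $\Omega$ and $\hat\Omega$ are connected, $\psi(x,\hx)=(\phi(x),\hat\phi(\hx))$. The equation $\psi^*h'=\lambda h$ becomes $\phi^*g'=\lambda g$ and $\hat\phi^*\hg'=\lambda\hg$. The first shows that $\lambda$ is independent of $\hx$, and the second that it is independent of $x$. Finally, the last assertion of Lemma~\ref{le:conf} gives $A'=\hat\phi_*A\phi_*^{-1}$, which also implies the condition on orientations.
\end{proof}

\subsection{The Full Symmetry Algebra and Non-Flatness}

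We pass to the infinitesimal form of Theorem~\ref{th:rigid}.

\begin{theorem}\label{th:sym}
Let $n\geq3$. Near any point of $Q^\circ$, every local symmetry of $\RDist$ has the form $S_{K,\hK}$, with $(K,\hK)\in\mathfrak a(\Omega,\hat\Omega)$ for suitable open sets $\Omega\subset M$ and $\hat\Omega\subset\hM$. If $Q^\circ$ is dense in $Q$, then
\[
\Sym(\RDist)\cong\mathfrak a(M,\hM)\qquad\text{and}\qquad\dim\Sym(\RDist)\leq n(n+1).
\]
In that case equality forces both manifolds to have constant curvature. It is attained by any two complete simply connected spaces of different constant curvatures.
\end{theorem}

\begin{proof}
For small $t$, the flow $\Psi_t$ of a local symmetry is defined on a fixed box around the given point. The factor $\lambda_t$ of Lemma~\ref{le:conf} depends continuously on $t$, never vanishes, and equals $1$ at $t=0$. So it is positive, no exchange occurs in the proof of Theorem~\ref{th:rigid}, and $\Psi_t=\Psi_{\phi_t,\hat\phi_t}$. The maps $\phi_t,\hat\phi_t$ depend smoothly on $t$, being projections of $\Psi_t$. Differentiation at $t=0$ proves the first claim.

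Suppose that $Q^\circ$ is dense, and let $S=\LNSD(Z,\hZ)+\nu(\ol U)$ be a symmetry. By the first claim, the derivative of $Z$ along the fibers of $\pi_{Q,M}$ vanishes on $Q^\circ$, hence on $Q$. These fibers are connected, so $Z(q)=K(x)$ for a vector field $K$ on $M$. In the same way $\hZ(q)=\hK(\hx)$. Equation~\eqref{eq:sym1} now gives $\ol U=(\hnabla\hK)A-A\nabla K$. Since $A^{-1}\ol U$ is skew-symmetric,
\[
g(\nabla_XK,X)=\hg(\hnabla_{AX}\hK,AX)
\]
for all $q$ and all unit vectors $X\in T_xM$. Any unit vector of $TM$ is sent to any unit vector of $T\hM$ by some $A$, so both sides are equal to a constant $c$. Thus $(K,\hK)\in\mathfrak a(M,\hM)$ and $S=S_{K,\hK}$.

To bound the dimension, take $(x,\hx)\in\pi_Q(Q^\circ)$. Let $\mathfrak a_0\subset\mathfrak a(M,\hM)$ consist of the pairs vanishing at $(x,\hx)$; it has codimension at most $2n$. By the scaling of curvature under homotheties, every pair satisfies $K|R|^2=-4c|R|^2$ and $\hK|\hR|^2=-4c|\hR|^2$. The tensors $R|_x$ and $\hR|_{\hx}$ are not both zero, so $c=0$ on $\mathfrak a_0$. The elements of $\mathfrak a_0$ are therefore pairs of Killing fields, and $(K,\hK)\mapsto(\nabla K|_x,\hnabla\hK|_{\hx})$ embeds $\mathfrak a_0$ in the stabilizer of $(R|_x,\hR|_{\hx})$ in $\so(T_xM)\oplus\so(T_{\hx}\hM)$. This gives the bound $2n+n(n-1)=n(n+1)$.

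In case of equality, $R|_x$ and $\hR|_{\hx}$ are invariant under all rotations for a dense set of points $(x,\hx)$, hence for all. By Schur's lemma both curvatures are constant. Finally, for two complete simply connected spaces of different constant curvatures, $Q^\circ=Q$ and each Killing algebra has dimension $n(n+1)/2$.
\end{proof}

Near a point of $Q^\circ$ the distribution $\RDist$ has the constant growth vector $\big(n,\frac{n(n+1)}2,\frac{n(n+3)}2\big)$. Its nilpotent approximation is then the left-invariant distribution defined by the first layer of a Carnot group~\cite{bellaiche}. We say that $\RDist$ is \emph{flat} at such a point if its germ there is equivalent to a germ of this approximation.

\begin{corollary}\label{cor:flat}
Let $n\geq3$, and let $g$ and $\hg$ be arbitrary. Then $\RDist$ is not flat at any point of $Q^\circ$.
\end{corollary}

\begin{proof}
Suppose that $\RDist$ is flat at $q=(x,\hx;A)\in Q^\circ$. A dilation of the Carnot group yields a germ of diffeomorphism $\Psi$ which fixes $q$, preserves $\RDist$, and acts on $\RDist|_q$ as multiplication by $2$. By Theorem~\ref{th:rigid}, whether or not $\Psi$ involves the exchange, $\Psi^2=\Psi_{\phi,\hat\phi}$ for a homothetic pair fixing $x$ and $\hx$. Projecting the action on $\RDist|_q$ to $M$, we get $\phi_*=4\,\id$ at $x$, so that $\lambda=16$. A homothety with $\lambda\neq1$ can fix a point only if the curvature vanishes there. Hence $R|_x=0$ and $\hR|_{\hx}=0$, contradicting $q\in Q^\circ$.
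\end{proof}

For constant curvatures $k\neq\hat k$ one has $\wRol=(k-\hat k)\,\id$ and $Q^\circ=Q$, so Corollary~\ref{cor:flat} contains~\cite[Theorem 5.4]{CGK}. In this case we have a complete local classification.

\begin{corollary}
Let $n\geq3$. The rolling distributions of two pairs of spaces with constant curvatures $k\neq\hat k$ and $k'\neq\hat k'$ are locally equivalent if and only if $\{k',\hat k'\}=\{\rho k,\rho\hat k\}$ for some $\rho>0$. For two round $n$-spheres of different radii, the algebra of germs of symmetries at any point is $\so(n+1)\times\so(n+1)$, whatever the ratio of the radii.
\end{corollary}

\begin{proof}
Spaces of the same dimension and constant curvature are locally isometric, and multiplying a metric by $\lambda$ divides its curvature by $\lambda$. The first assertion thus follows from Theorem~\ref{th:rigid}. The second follows from Theorem~\ref{th:sym}, because a germ of homothetic vector field on a round sphere is the germ of a global Killing field.
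\end{proof}

The hypothesis $n\geq3$ is necessary in this section, as the spheres with radii in the ratio $1:3$ show. We make no claim about flatness outside $Q^\circ$. Our last example shows that, in Theorems~\ref{th:rigid} and~\ref{th:sym}, invertibility cannot be weakened to allow a kernel of dimension one.

\begin{example}
Let $n\geq3$, $M=S^{n-1}\times\R$ and $\hM=\mathbb H^{n-1}\times\R$, the first factors having curvature $1$ and $-1$. Let $r,\hat r$ be the coordinates on the lines, and put $e=\partial_r$, $\hat e=\partial_{\hat r}$ and $f=A^{-1}\hat e$. Then $\wRol_q$ is the sum of the orthogonal projections onto $\bigwedge^2e^\perp$ and $\bigwedge^2f^\perp$. On the dense set where $f\neq\pm e$, its kernel is the line spanned by $e\wedge f$. Set
\[
Z=\hat re,\qquad \hZ=r\hat e,\qquad \ol U=A(f\wedge e).
\]
Then
\[
\LRD(X)\hZ-A\,\LRD(X)Z=g(X,e)Af-g(X,f)Ae=\ol UX,
\]
and both sides of~\eqref{eq:sym2} vanish because $e$ and $\hat e$ are parallel. By Proposition~\ref{pr:symeq} these data define a symmetry. Since $Z$ depends on $\hx$, it is not of the form $S_{K,\hK}$ on any open set.
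\end{example}

\begin{thebibliography}{99}

\bibitem{agrachev07} A. Agrachev, \emph{Rolling balls and octonions}, Proc. Steklov Inst. Math. 258 (2007), 13--22.

\bibitem{AN} D. An, P. Nurowski, \emph{Twistor space for rolling bodies}, Comm. Math. Phys. 326 (2014), 393--414; arXiv:1210.3536.

\bibitem{AKO} I. M. Anderson, N. Kamran, P. J. Olver, \emph{Internal, external, and generalized symmetries}, Adv. Math. 100 (1993), 53--100.

\bibitem{bellaiche} A. Bella\"iche, \emph{The tangent space in sub-Riemannian geometry}, in: Sub-Riemannian Geometry, Progr. Math. 144, Birkh\"auser, 1996, 1--78.

\bibitem{besse} A. L. Besse, \emph{Einstein Manifolds}, Springer, 1987.

\bibitem{bor09} G. Bor, R. Montgomery, \emph{$G_2$ and the rolling distribution}, Enseign. Math. 55 (2009), 157--196.

\bibitem{cartan10} \'E. Cartan, \emph{Les syst\`emes de Pfaff \`a cinq variables et les \'equations aux d\'eriv\'ees partielles du second ordre}, Ann. Sci. \'Ecole Norm. Sup. (3) 27 (1910), 109--192.

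\bibitem{CGK} Y. Chitour, M. Godoy Molina, P. Kokkonen, \emph{Symmetries of the rolling model}, arXiv:1301.2579 (2013). Statement numbers refer to this version.

\bibitem{survey} Y. Chitour, M. Godoy Molina, P. Kokkonen, \emph{The rolling problem: overview and challenges}, arXiv:1301.6370 (2013).

\bibitem{CGKM} Y. Chitour, M. Godoy Molina, P. Kokkonen, I. Markina, \emph{Rolling against a sphere: the non transitive case}, arXiv:1412.7218 (2014).

\bibitem{CGJK} Y. Chitour, E. Grong, F. Jean, P. Kokkonen, \emph{Horizontal holonomy and foliated manifolds}, Ann. Inst. Fourier 69 (2019), 1047--1086.

\bibitem{CKintr} Y. Chitour, P. Kokkonen, \emph{Rolling manifolds: intrinsic formulation and controllability}, arXiv:1011.2925 (2010).

\bibitem{CK} Y. Chitour, P. Kokkonen, \emph{Rolling manifolds on space forms}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 29 (2012), 927--954.

\bibitem{erickson} J. W. Erickson, \emph{A kinematic explanation of the 1:3 ratio for rolling spheres and the exceptional simple Lie group of rank two}, arXiv:2608.14442 (2026).

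\bibitem{GGMS} M. Godoy Molina, E. Grong, I. Markina, F. Silva Leite, \emph{An intrinsic formulation of the problem on rolling manifolds}, J. Dyn. Control Syst. 18 (2012), 181--214.

\bibitem{kobayashi72} S. Kobayashi, \emph{Transformation Groups in Differential Geometry}, Springer, 1972.

\bibitem{KN} S. Kobayashi, K. Nomizu, \emph{Foundations of Differential Geometry}, Vol. I, Interscience, 1963.

\bibitem{kostant} B. Kostant, \emph{Holonomy and the Lie algebra of infinitesimal motions of a Riemannian manifold}, Trans. Amer. Math. Soc. 80 (1955), 528--542.

\bibitem{nomizu60} K. Nomizu, \emph{On local and global existence of Killing vector fields}, Ann. of Math. (2) 72 (1960), 105--120.

\bibitem{NST} P. Nurowski, K. Sagerschnig, D. The, \emph{Conformal structures with $G_2$-symmetric twistor distribution}, arXiv:2411.01936 (2024).

\bibitem{sussmann} H. J. Sussmann, \emph{Orbits of families of vector fields and integrability of distributions}, Trans. Amer. Math. Soc. 180 (1973), 171--188.

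\end{thebibliography}

\end{document}
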